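# The analytic Jones invariant of an arbitrary knot

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kashaev, Mangazeev and Mariño resummed Habiro's expansion of the coloured Jones polynomial for a few knots and asked whether this can be done for all knots. We construct a canonical iterated form of their resummation for every knot. It interpolates the coloured Jones polynomials, and it is a polynomial in $1/\log q$ whose coefficients are convergent $(q,X)$-series. We prove that the deformed Melvin–Morton–Rozansky series is its uniform Gevrey asymptotic expansion: for all knots when the deformation parameter $z$ is small, and for positive knots also at $z=1$. The main tool is a quasi-unipotence theorem for $q$-hypergeometric multisums.

## 1. Introduction

Write $q=e^{-h}$, $Y=X+X^{-1}$, $(q)_n=(q;q)_n$ and $(\sigma f)(z)=f(qz)$. Let $\operatorname{ord}$ denote the order at $q=0$. Let $H_m\in\mathbb Z[q^{\pm1}]$ be the Habiro polynomials of a knot $K$, and put $b_m=(-1)^mq^{-m(m+1)/2}H_m$. The Jones interpolating series of [KMM] is

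$$J(z)=\sum_{m\ge0}a_mz^m,\qquad a_m=H_m\prod_{j=1}^m(Y-q^j-q^{-j})=b_m\prod_{j=1}^m(1-Yq^j+q^{2j}).$$

At $X=q^n$ it terminates, and $J(1)$ is the coloured Jones polynomial $J_{K,n}(q)$. For other $X$ it usually diverges. The deformed Melvin–Morton–Rozansky (MMR) series is $\sum_k\Phi_k(X,z)h^k$, where $\Phi_k=\sum_mz^m[h^k]a_m$. At $z=1$ it is the usual MMR series.

### 1.1. Previous results

Kashaev, Mangazeev and Mariño [KMM] apply one $q^\beta$-Borel transform and one $q^\beta$-Laplace transform to $J$. For $\mathbf 4_1$ and $\mathbf 3_1^-$ they obtain interpolations $A+B/h$, where $A$ and $B$ are $(q,X)$-series. For $\mathbf 5_2^-$ they need a second resummation, which they describe as non-canonical. They derive the MMR expansion formally, without remainder estimates. They name the extension to all knots as their most important open problem, and they also ask about more general $q$.

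The best subsequent results I know are Fang's [F]. For every knot, and in every rank, he proves that the critical $\beta$ is rational and that, when it is positive, the critical *Borel* transform is meromorphic. His *Laplace* sums require an additional growth or "analytic tail" hypothesis. For an infinite family of twist knots he proves the form $A+B/h$ on $\operatorname{Re}h>0$ and obtains asymptotics as $q\to1$ at $z=1$.

For a linear $q$-difference equation at a fixed $q$, iterated summation along the slopes of the Newton polygon is due to Marotte–Zhang [MZ] and, with theta kernels, to Dreyfus [D]. Our construction follows that scheme. The new point is control of the dependence on $q$ in the whole punctured unit disc, including the limits $q\to0$ and $q\to1$.

### 1.2. The invariant

Let $P=\sum c_{ik}(q)z^i\sigma^k$ be a nonzero polynomial operator of least degree in $z$ that annihilates $\sum b_mz^m$. Put

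$$\nu(\beta)=\min\{k+\beta i:c_{ik}\ne0\},\qquad \beta_0=\max\Big(0,\ \limsup_{m\to\infty}\frac{-2\operatorname{ord}b_m}{m^2}\Big).$$

Two such operators satisfy $v(\sigma)P=v'(\sigma)P'$ with nonzero polynomials $v,v'$, by elimination of the top power of $z$. So the corners of the piecewise linear function $\nu$ depend only on $K$.

The *levels* $\beta_0>\beta_1>\dots>\beta_r=0$ of $K$ consist of $\beta_0$, the corners of $\nu$ in $(0,\beta_0)$, and $0$. If $\beta_0=0$, then $r=0$. Put $\kappa_j=\beta_{j-1}-\beta_j$ and $p_j=q^{\kappa_j}$, and define

$$\Theta_p(t)=\sum_{k\in\mathbb Z}p^{k(k-1)/2}t^k=(p,-t,-p/t;p)_\infty,$$

$$\mathcal B_\beta z^m=q^{\beta m(m-1)/2}z^m,\qquad (\mathcal L_\kappa g)(z)=\frac1{\kappa h}\int_0^\infty\frac{g(zt)}{\Theta_{q^\kappa}(t)}\frac{dt}t.$$

The *analytic Jones invariant* is

$$\hat J=\mathcal L_{\kappa_r}\cdots\mathcal L_{\kappa_1}\mathcal B_{\beta_0}J.\tag{1}$$

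Each step is performed for small $|z|$ and then continued analytically.

**Theorem 1.** For every knot $K$ there is an integer $N\ge2$ with the following properties. Let $S$ be any of the sectors $2\pi l/N<\arg z<2\pi(l+1)/N$.

**(a) Existence.** For all $0<q<1$ and $X\in\mathbb C^*$, each step of (1) converges for small $z\in S$ and continues holomorphically to $S$. The result $\hat J^S$ is entire in $Y$ and continues meromorphically across the boundary rays of $S$. It satisfies every homogeneous linear $q$-difference equation in $(X,z)$ with polynomial coefficients that $J$ satisfies. If $r\le1$, the resummation of [KMM] exists for small $z\in S$ and equals $\hat J^S$.

**(b) Interpolation and structure.** For the two sectors adjacent to $\mathbb R_{>0}$, let $\hat J^\pm(q,X)$ be the constant term of the Laurent expansion of $\hat J^S$ at $z=1$. Then $\hat J^\pm(q,q^n)=J_{K,n}(q)$ for all $n\ge1$, and

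$$\hat J^\pm(q,X)=\sum_{j=0}^rh^{-j}A_j^\pm,\qquad A_j^\pm\in\mathbb C[X+X^{-1}]((q^{1/N})).$$

The series $A_j^\pm$ converge for all $0<|q|<1$ and $X\in\mathbb C^*$.

**(c) Uniform asymptotics.** For each compact $\mathcal K\subset\mathbb C^*$ there are $\varepsilon,C>0$ such that

$$\Big|\hat J^S-\sum_{k<n}\Phi_k(X,z)h^k\Big|\le C\,n!\,h^n$$

for all $n\ge0$, $0<h\le1$, $X\in\mathcal K$ and $z\in\overline S$ with $0<|z|\le\varepsilon$.

**(d) Positive knots.** If $K$ is a positive knot, then $r=0$. Uniformly for $X$ near $1$, small $h>0$ and $n\ge0$,

$$\Big|\hat J^\pm(q,X)-\sum_{k<n}\Phi_k(X,1)h^k\Big|\le C^{n+1}n!\,h^n.$$

The knots $\mathbf 3_1^\pm$, $\mathbf 4_1$, $\mathbf 5_2^+$ and Fang's twist knots have $r\le1$ (see §4), so Theorem 1 extends those constructions. I do not prove the estimate at $z=1$ for arbitrary knots. I also make no comparison with the non-canonical formula of [KMM] for $\mathbf 5_2^-$.

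### 1.3. The algebraic input

A *multisum* is a sequence

$$c_n=\sum_{k_2,\dots,k_d\in\mathbb Z}(-1)^{\epsilon(k)}q^{Q(k)}\prod_{s=1}^m(q)_{L_s(k)}^{\pm1},\qquad k=(n,k_2,\dots,k_d),\quad n\ge0.$$

Here $\epsilon$ and the $L_s$ are integral affine functions, and $Q$ is a rational polynomial of degree at most two. A term is zero if some $L_s(k)<0$. Nonzero terms must satisfy $|k_i|\le C(n+1)$ for a fixed integer $C$. Any affine constraint $L\ge0$ can be imposed by inserting the factor $(q)_L(q)_L^{-1}$.

**Theorem 2.** The generating series $f=\sum c_nz^n$ of a multisum satisfies a finite relation

$$Df=\sum_{k\ge1}U_k\,\sigma^kf,\qquad U_k\in\mathbb Z[q^{\pm1/N},z],$$

for some $N$. Here $D$ is a power of $z$ times a product of binomials $1-q^az^b$, with $a\in\frac1N\mathbb Z$, $b\in\mathbb Z_{\ge0}$ and $(a,b)\ne(0,0)$.

This is a form of the quasi-unipotence conjectured for the $q$-difference modules of quantum topology [GRW, §2]. It has the following consequence.

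**Corollary 3.** For every knot and every $k\ge0$, the coefficient of $q^k$ in $q^{-\operatorname{ord}J_{K,n}}J_{K,n}(q)$ is a quasi-polynomial in $n$ for large $n$.

This is predicted by the stability conjecture of Garoufalidis and Vuong [GV]. For general knots, these coefficients were known to satisfy linear recursions with constant coefficients [G].

We use four published facts.

**(F1)** The $R$-matrix state sum presents $J_{K,n}$ as a multisum. Its labels lie in $[0,n-1]$ and obey linear constraints. Each weight is $\pm q^{\text{quadratic}}$ times a ratio of $q$-factorials. Both $J_{K,n}$ and $H_m$ are $q$-holonomic [GL1, §§3–4].

**(F2)** Habiro's inversion formula [GL2, §3.2] reads, in our notation,

$$b_m=q^m\sum_{n=1}^{m+1}(-1)^{n-1}q^{(n-1)(n-2)/2}\frac{(1-q^n)(1-q^{2n})}{(q)_{m+1-n}(q)_{m+1+n}}J_{K,n}.$$

**(F3)** There is a constant $A$ such that the exponents of $H_m$ lie in $[-Am^2,Am^2]$, and the absolute values of its coefficients sum to at most $A^m$ [GL2, §4.1].

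**(F4)** The order of a $q$-holonomic sequence of nonzero rational functions is eventually a quadratic quasi-polynomial [G, Theorem 1.1].

By (F1) and (F2), $P$ exists and $b_m$ is a multisum. Apply (F4) to $b_m+\frac12$, whose order is $\min(0,\operatorname{ord}b_m)$. This shows that $\beta_0$ is rational and that

$$\operatorname{ord}b_m\ge-\beta_0m^2/2-C(m+1).\tag{2}$$

## 2. Proof of Theorem 2

The final descent is modelled on the finite-generation argument of Bieri and Strebel [BS].

**Step 1: reduction to finite generation.** We may assume that $L_1(k)=n$ and that the functions $C(n+1)\pm k_i$ occur among the $L_s$. The linear part $\mathsf A$ of $L=(L_1,\dots,L_m)$ is then injective. Let $N$ be a common denominator of the coefficients of $Q$.

On $\mathbb Z^m$ put $\varphi(a)=\prod_s(q)_{a_s}^{\pm1}$, with value zero unless all $a_s\ge0$. For $\alpha=(\xi,\eta)\in\mathbb Z^{2m}$ put $(T^\alpha\psi)(a)=q^{\xi\cdot a}\psi(a+\eta)$. Then $T^\alpha T^\gamma\in q^{\mathbb Z}T^{\alpha+\gamma}$, and

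$$T^\alpha T^\gamma=q^{\omega(\gamma,\alpha)}T^\gamma T^\alpha,\qquad \omega\big((\xi',\eta'),(\xi,\eta)\big)=\xi'\cdot\eta-\eta'\cdot\xi.$$

Let $\mathbb T$ be the $\mathbb Z[q^{\pm1}]$-span of the $T^\alpha$. For $\psi\in\mathbb T\varphi$, our assumptions on $L$ make

$$I(\psi)=\sum_{k\in\mathbb Z^d}(-1)^{\epsilon(k)}q^{Q(k)}\psi(L(k))z^n$$

a well-defined element of $\mathbb Q(q^{1/N})((z))$. The series $f_\alpha=I(T^\alpha\varphi)$ include all $\sigma^jf$ with $j\in\mathbb Z$.

Let $\mathcal R$ be the ring $\mathbb Z[q^{\pm1/N},z^{\pm1}]$ with all $1-q^az^b$, $(a,b)\ne(0,0)$, inverted. The corresponding $1+q^az^b$ are then units too. This ring is Noetherian and stable under $z\mapsto q^{\pm1}z$.

It suffices to prove that the $\mathcal R$-span of the $f_\alpha$ is finitely generated. Indeed, the chain $\sum_{j\ge-i}\mathcal R\sigma^jf$ then stabilizes, so $\sigma^{-i}f\in\sum_{j>-i}\mathcal R\sigma^jf$ for some $i$. Applying $\sigma^i$ and clearing denominators gives the theorem.

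**Step 2: shifts of the summation variables.** Let $\mathsf B$ be the Hessian of $Q$, and put

$$\Gamma=\{(\xi,\mathsf Av):\ \xi\in\mathbb Z^m,\ v\in\mathbb Z^d,\ \mathsf A^{\mathsf T}\xi=\mathsf Bv\}.$$

This lattice has rank $m$, because $\mathsf A$ is injective. It is isotropic for $\omega$, because $\mathsf B$ is symmetric. For $\gamma=(\xi,\mathsf Av)\in\Gamma$, the substitution $k\mapsto k-v$ gives

$$I(T^\gamma\psi)=u_\gamma I(\psi),\tag{3}$$

where $u_\gamma=\pm q^az^b$ does not depend on $\psi$. The reason is that $Q(k-v)-Q(k)+\xi\cdot L(k-v)$ is constant in $k$. In particular, $f_{\alpha+\gamma}$ is a unit multiple of $f_\alpha$.

Give $\Gamma_{\mathbb R}=\Gamma\otimes\mathbb R$ a Euclidean product, and define $\pi:\mathbb Z^{2m}\to\Gamma_{\mathbb R}$ by $\langle\chi,\pi\alpha\rangle=\omega(\chi,\alpha)$. The image of $\pi$ lies in the dual lattice of $\Gamma$. Since $\Gamma_{\mathbb R}$ is Lagrangian, $\ker\pi$ contains $\Gamma$ with finite index. Hence the $f_\alpha$ with $|\pi\alpha|$ bounded span a finitely generated module.

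**Step 3: a relation for each direction.** We claim that for every unit vector $\chi\in\Gamma_{\mathbb R}$ there is a finite relation

$$(1-cT^\gamma)^j\varphi=\sum_\mu c_\mu T^\mu\varphi\tag{4}$$

with $j\ge0$, $c\in\pm q^{\mathbb Z}$, $c_\mu\in\mathbb Z[q^{\pm1}]$ and

$$\gamma\in\Gamma,\qquad\langle\gamma,\chi\rangle\ne0,\qquad\omega(\chi,\mu)<0\ \text{ for all }\mu.$$

In one variable, let $x$ be multiplication by $q^a$ and let $y$ be the forward shift. On all of $\mathbb Z$, the functions $1/(q)_a$ and $(q)_a$, extended by zero, are annihilated respectively by

$$1-x-y^{-1}\qquad\text{and}\qquad1-x-(1-x)^2y^{-1}.$$

All vertices of the two Newton polygons have coefficient $\pm1$. Up to sign, the edge sums are

$$1-x,\qquad1-y^{-1},\qquad x+y^{-1},\qquad x+x^2y^{-1},\qquad(1-x)^2y^{-1}.$$

Give $T^\mu$ the weight $\omega(\chi,\mu)$, and let $\mathbb T_<$ be the span of the monomials of negative weight. Write $\chi=(\chi_s)$ with $\chi_s\in\mathbb R^2$. For each $s$ with $\chi_s\ne0$, the top-weight part of the annihilator in the $s$-th variable is a vertex or an edge. If it is a vertex for some $s$, then $\varphi\in\mathbb T_<\varphi$, and (4) holds with $j=0$.

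Otherwise, the list of edges gives, for each such $s$,

$$(1-c_sT^{\gamma_s})^2\varphi\in\mathbb T_<\varphi.$$

Here $c_s\in\pm q^{\mathbb Z}$, and $\gamma_s$ is a nonzero integer vector in the $s$-th plane, parallel to $\chi_s$. The $T^{\pm\gamma_s}$ commute and preserve $\mathbb T_<\varphi$. So the $c_sT^{\gamma_s}$ act unipotently on the module they generate from the class of $\varphi$ in $\mathbb T\varphi/\mathbb T_<\varphi$. The same holds for any product of their integer powers. This gives a relation of the shape (4) for every $\gamma\in\bigoplus_s\mathbb Z\gamma_s$.

Finally, $\chi$ lies in the rational subspace $\Gamma_{\mathbb R}\cap\bigoplus_s\mathbb R\gamma_s$. So some $\gamma\in\Gamma\cap\bigoplus_s\mathbb Z\gamma_s$ is not orthogonal to $\chi$. This proves the claim.

**Step 4: descent.** The inequalities attached to (4) are open in $\chi$. By compactness, finitely many relations serve all unit vectors $\chi$, with $|\langle\gamma,\chi\rangle|\ge\varepsilon$ and $\langle\chi,\pi\mu\rangle\le-\varepsilon$ for a fixed $\varepsilon>0$.

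Let $|\pi\alpha|$ be large, and take the relation for $\chi=\pi\alpha/|\pi\alpha|$. Applying $I\circ T^\alpha$ and using (3) gives

$$\big(1-c\,u_\gamma q^{\langle\gamma,\pi\alpha\rangle}\big)^jf_\alpha\in\sum_\mu\mathcal Rf_{\alpha+\mu}.$$

The exponent of $q$ in the binomial is nonzero, because $|\langle\gamma,\pi\alpha\rangle|\ge\varepsilon|\pi\alpha|$. So the binomial is a unit. Also

$$|\pi(\alpha+\mu)|^2\le|\pi\alpha|^2-2\varepsilon|\pi\alpha|+|\pi\mu|^2<|\pi\alpha|^2.$$

The image of $\pi$ lies in a lattice, so induction reduces every $f_\alpha$ to those with $|\pi\alpha|$ bounded. ∎

**Proof of Corollary 3.** We have $J_{K,n}(1)=1$, so $J_{K,n}\neq0$. By (F4), the large integers split into arithmetic progressions on which $\operatorname{ord}J_{K,n}$ is a polynomial of degree at most two. On each progression, $q^{-\operatorname{ord}J_{K,n}}J_{K,n}$ is a multisum with generating series $f\in\mathbb Z[[q,z]]$.

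For $k\ge1$ we have $\sigma^kf\in\mathbb Z[z][[q]]$. For sufficiently divisible $N$, the polynomial $D$ is a unit in $\mathbb Q[z^{\pm1},(1-z^N)^{-1}]((q^{1/N}))$. So the coefficient of each power of $q$ in $f$ lies in $\mathbb Q[z^{\pm1},(1-z^N)^{-1}]$. The Taylor coefficients of such a function are eventually quasi-polynomial. ∎

## 3. Estimates on the punctured disc

### 3.1. Two equations at each level

Put $f_j=\mathcal B_{\beta_j}J$. Multiplying the $m$-th coefficient of a power series by $\prod_{i\le m}(1-Yq^i+q^{2i})$ transforms its equations by $z\mapsto(1-Y\sigma+\sigma^2)z$. This only adds to each monomial $z^i\sigma^k$ some terms $z^i\sigma^{k'}$ with $k'>k$. The map $\mathcal B_\beta$ transforms equations by $z\mapsto z\sigma^\beta$.

Theorem 2, applied to $q^{\beta_jm(m-1)/2}b_m$, therefore gives

$$D_jf_j=\sum_{k\ge1}U_{jk}\,\sigma^kf_j.\tag{5}$$

Here $D_j$ is as in Theorem 2 and is independent of $Y$. The $U_{jk}$ are polynomial in $Y$ and $z$.

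Choose $\kappa_{r+1}>0$ so that $\nu$ has no corner in $(-\kappa_{r+1},0)$. For each $0\le j\le r$, a single pair $(i_0,k_0)$ attains the minimum defining $\nu$ throughout $[\beta_j-\kappa_{j+1},\beta_j]$. Transform $P$ as above, and multiply on the left by $z^{-i_0}\sigma^{-\nu(\beta_j)}$. We obtain

$$\sum_{l,\mu}c'_{l\mu}\,z^l\sigma^\mu f_j=0,\qquad\mu\ge0,\quad\kappa_{j+1}\,l\le\mu.\tag{6}$$

Here $c'_{00}\ne0$, and the $c'_{l0}$ are independent of $Y$.

Choose $N\ge2$ so that all levels, and all exponents of $q$ in (5) and (6), lie in $\frac1N\mathbb Z$. Require also that $N/b$ and $Na/b$ are integers for each factor $1-q^az^b$ of each $D_j$ with $b>0$. In this section the basic variable is $\rho=q^{1/N}$, which is complex with $0<|\rho|<1$.

Let $d\ge1$ bound the number of binomial factors of each $D_j$, and put

$$\vartheta(z)=(z^N,q/z^N;q)_\infty^d.$$

The polynomial $1-q^{a+ib}z^b$ divides $1-q^{Na/b+Ni}z^N$. Hence

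$$\vartheta(z)\Big/\prod_{i=0}^{n-1}D_j(q^iz)\quad\text{is holomorphic for }0<|\rho|<1,\ z\in\mathbb C^*,\text{ for every }n.\tag{7}$$

### 3.2. Discrete Laplace transforms

For parameters $t_1,\dots,t_r\in\mathbb C^*$ define

$$(\Sigma_jg)(z)=\sum_{k\in\mathbb Z}p_j^{k(k-1)/2}t_j^k\,g(zt_jp_j^k),\qquad W_j=\prod_{i=1}^j\vartheta(zt_it_{i+1}\cdots t_j).$$

Reindexing the sum gives

$$\sigma^\mu\Sigma_j=\Sigma_j\sigma^\mu,\qquad z\Sigma_j=\Sigma_j\,z\sigma^{\kappa_j},\qquad\Sigma_jz^m=\Theta_{p_j}(t_j)\,\mathcal B_{-\kappa_j}z^m.\tag{8}$$

The formal map $\mathcal B_{-\kappa_j}$ satisfies the same two commutation rules.

Write

$$\tau=-\log|q|,\qquad\ell=1+\tau,\qquad u=\log|z|,\qquad u_+=\max(u,0).$$

Fix any $R>0$. All estimates below are for $|Y|<e^{R\ell}$ and $|\log|t_i||<R\ell$. Constants $C$ depend only on $K$ and $R$, and may change between occurrences.

The function

$$E(w)=|\vartheta(w)|\exp\Big(-\frac{d\,(N\log|w|+\tau/2)^2}{2\tau}\Big)$$

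is invariant under $w\mapsto\rho w$. Evaluating it on $|q|\le|w^N|\le1$ shows that $E\le e^{2d/(1-|q|)}\le e^{C\ell^2/\tau}$.

For $W_jg$ and $\vartheta(z)W_jg$, let $\|\cdot\|$ denote the absolute value multiplied by the exponentials that turn each displayed factor $|\vartheta|$ into $E$. For $G=\vartheta(z)W_jg$,

$$\log|G|=\log\|G\|+\frac{(j+1)dN^2u^2}{2\tau}+O\Big(\frac{\ell(\ell+|u|)}\tau\Big).\tag{9}$$

An *equation* now means a homogeneous linear equation in the shifts $\sigma^{1/N}$ and $X\mapsto qX$, with coefficients that are Laurent polynomials in $\rho,X,z$.

**Proposition 4.** The formulas $g_0=f_0$ and $g_j=\Sigma_jg_{j-1}$, used for small $z$ and then continued, define meromorphic functions with the following properties for $0\le j\le r$.

**(i)** For $u<-C\ell$, the function $W_jg_j$ is holomorphic and $\|W_jg_j\|\le e^{C\ell^2/\tau}$. For small $z$, $g_j$ satisfies every equation of $f_j$.

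**(ii)** $G_j=\vartheta(z)W_jg_j$ is holomorphic for $0<|\rho|<1$, $Y\in\mathbb C$ and $t_i,z\in\mathbb C^*$.

**(iii)** For all $z\in\mathbb C^*$,

$$\log\|G_j\|\le\frac{u_+^2}{2\kappa_{j+1}\tau}+\frac{C\ell(\ell+u_+)}\tau.$$

*Proof.* By (2) and (F3), the $m$-th coefficient of $f_0$ is at most $e^{C\ell(m+1)}$ in absolute value. This gives (i) for $j=0$. Now assume (i) for $j$, and put $\kappa=\kappa_{j+1}$.

**Continuation.** Iterating (5) expresses $\prod_{i<n}D_j(q^iz)\cdot g_j$ as a polynomial combination of the $\sigma^kg_j$ with $k\ge n$. The ratio $W_j(z)/W_j(q^kz)$ is a monomial. So (7) extends $G_j$ holomorphically to $u<n\tau-C\ell$. Since $n$ and $R$ are arbitrary, (ii) follows. The equations persist by the identity theorem.

**A crude bound for all $q$.** Write $G_j=\sum_{k\in\mathbb Z}G_{j,k}z^k$. By (i) and (9), $|G_j|\le e^{C\ell^2/\tau}$ on a circle $u=-C_0\ell-1$, where $C_0$ is the constant in (i). Cauchy's inequality gives

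$$\log|G_{j,k}|\le C\ell k+C\ell^2/\tau\qquad(k\ge0).\tag{10}$$

It also shows that the part of the series with $k<0$ is at most $e^{C\ell^2/\tau}$ for $u\ge-C_0\ell$.

**A sharp bound for small $q$.** Consider the circles $u=s\tau$ with $s\in\sqrt2+\frac1N\mathbb Z$. On them $\vartheta(z)\neq0$.

As $q\to0$, each nonzero term $c'_{l0}z^l$ of (6) is comparable on such a circle to $|q|^{\operatorname{ord}c'_{l0}-ls}$. Since $\sqrt2$ is irrational, these exponents are separated by a positive amount independent of $s$. So one term dominates. There is therefore $\tau_0\ge1$, independent of $R$, such that

$$\Big|\sum_lc'_{l0}z^l\Big|\ge\tfrac12|c'_{00}|\ge e^{-C\tau}$$

on all these circles when $\tau\ge\tau_0$.

For $\tau\ge\tau_0$, let $m(s)$ be the maximum of $\tau^{-1}\log\|W_jg_j\|$ on the circle $u=s\tau$. By (i), $m(s)\le C$ for $s\le-C$. By (6) and the periodicity of $E$,

$$m(s)\le C+\max_{(l,\mu):\,\mu>0}\big(ls+m(s-\mu)\big).$$

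There are finitely many pairs $(l,\mu)$, and each $\mu$ here is at least $1/N$. So $m$ is bounded above on every half-line $s\le s_1$. For $s\ge0$ we have $ls\le\mu s/\kappa$, and

$$\frac{\mu s}\kappa+\frac{(s-\mu)^2}{2\kappa}=\frac{s^2+\mu^2}{2\kappa}.$$

Induction therefore gives $m(s)\le s^2/(2\kappa)+C(s+1)$ for $s\ge0$.

Put $\Lambda=(j+1)dN^2+1/\kappa$. Use (9) and Cauchy's inequality on a circle with $k/\Lambda\le s\le k/\Lambda+1$. This yields

$$\log|G_{j,k}|\le-\frac{\tau k^2}{2\Lambda}+C\tau(k+1)\qquad(\tau\ge\tau_0,\ k\ge0).\tag{11}$$

**The maximum principle in $q$.** Fix $Y$ and $t$ that are allowed at some $\tau\le\tau_0$. After replacing $R$ by $R(1+\tau_0)$, they are allowed at every $\tau$.

For $k\ge1$, the function $\log|G_{j,k}|+\tau k^2/(2\Lambda)$ is subharmonic in $\rho$. It is at most $Ck$ on the circle $\tau=\tau_0$ by (11), and on the circle $\tau=1/k$ by (10). So it is at most $Ck$ between these circles. For $\tau<1/k$ we have $\tau k^2\le k$, and (10) applies directly. Thus, for all $\tau>0$ and $k\ge0$,

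$$\log|G_{j,k}|\le-\frac{\tau k^2}{2\Lambda}+C\ell k+\frac{C\ell^2}\tau.$$

Completing the square and summing over $k$ gives

$$\log|G_j|\le\frac{\Lambda u_+^2}{2\tau}+\frac{C\ell(\ell+u_+)}\tau\qquad(u\ge-C_0\ell).$$

By (9), this is (iii) in that range. For smaller $u$, (iii) follows from (i).

**The next level.** Let $j<r$, $p=p_{j+1}$ and $t=t_{j+1}$. We have $W_{j+1}(z)=\vartheta(zt)W_j(zt)$. So the $k$-th term of $W_{j+1}\Sigma_{j+1}g_j$ is a monomial times $G_j(ztp^k)$. It is holomorphic, and its norm is $|p^{k(k-1)/2}t^k|\,\|G_j(ztp^k)\|$.

Put $v_k=\log|ztp^k|$ and $u'=u-\kappa\tau/2$. Completing the square gives

$$|p^{k(k-1)/2}t^k|\le\exp\Big(-\frac{(v_k-u')^2}{2\kappa\tau}+\frac{C\ell^2}\tau\Big).$$

The $v_k$ are spaced by $\kappa\tau$. By (iii), the terms with $v_k\le0$ therefore sum to at most $e^{C\ell^2/\tau}$.

When $v_k>0$, the terms in $v_k^2$ cancel against those in (iii). The remaining coefficient of $v_k$ is $(u'/\kappa+C\ell)/\tau$. It is at most $-1/\tau$ if $u<-C'\ell$ with $C'$ large. Summing a geometric series gives, in that range,

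$$\sum_{v_k>0}|p^{k(k-1)/2}t^k|\exp\Big(\frac{v_k^2}{2\kappa\tau}+\frac{C\ell(\ell+v_k)}\tau\Big)\le\exp\Big(-\frac{u^2}{2\kappa\tau}+\frac{C'\ell^2}\tau\Big).\tag{12}$$

The convergence is locally uniform. This proves the holomorphy and the bound in (i) for $j+1$.

Finally, the substitution $z\mapsto z\sigma^\kappa$ turns an equation of $f_{j+1}$ into an equation of $f_j$, which $g_j$ satisfies. By (8), $g_{j+1}$ satisfies the original equation. ∎

## 4. Proof of Theorem 1(a)

Let $0<q<1$ and $\rho>0$. Put $\bar g_j=g_j/\prod_{i\le j}\Theta_{p_i}(t_i)$. If $z\in S$ and all $t_i>0$, then $\vartheta(z)W_j\ne0$. So

$$\hat f_j(z)=\int_{[0,1]^j}\bar g_j\,ds_1\cdots ds_j,\qquad t_i=p_i^{s_i},$$

is holomorphic for $(Y,z)\in\mathbb C\times S$ and satisfies the equations of $f_j$.

We have $\Theta_p(tp^k)=t^{-k}p^{-k(k-1)/2}\Theta_p(t)$. Splitting $(0,\infty)$ into the intervals $[p_j^{k+1},p_j^k]$ therefore shows that $\hat f_j=\mathcal L_{\kappa_j}\hat f_{j-1}$ for small $z$. The necessary absolute convergence was proved in Proposition 4. Hence $\hat J^S=\hat f_r$.

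For $r\ge1$, the same identity shows that $\bar g_r$ is invariant under $t_r\mapsto p_rt_r$. By Cauchy's theorem we may rotate the last contour:

$$\hat J^S(z)=\int_{[0,1]^r}\frac{G_r\,ds}{\vartheta(z)\,W_r\prod_i\Theta_{p_i}(t_i)},\qquad t_i=p_i^{s_i}\ \ (i<r),\quad t_r=e^{\mathrm i\phi}p_r^{s_r}.\tag{13}$$

Here $|\phi|<\pi$, and $\arg z+\phi$ lies in the interval defining $S$. This continues $\vartheta(z)\hat J^S$ holomorphically across the boundary rays. For $r=0$, formula (13) simply says $\hat J^S=G_0/\vartheta$.

**Agreement with [KMM].** For $r=0$ both definitions give the convergent series. Let $r=1$ and $p=p_1$. The sum of [KMM] is

$$\frac1{\beta_0h}\int_0^\infty\frac{\tilde J(zt)}{(-t;p)_\infty}\,dt,\qquad\tilde J(z)=\sum_m\frac{p^{m(m+1)/2}}{(p;p)_m}a_mz^m.$$

The comparison of the two kernels is in substance due to Di Vizio and Zhang [DZ]. Euler's expansion of $(p^{m+1};p)_\infty$ gives

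$$\tilde J(z)=\sum_{l\ge0}w_l\,g_0(p^{l+1}z),\qquad w_l=\frac{(-1)^lp^{l(l+1)/2}}{(p;p)_l(p;p)_\infty}.$$

This continues $\tilde J$ to $S$. As $t\to\infty$, $\log(-t;p)_\infty=(\log t)^2/(2\beta_0h)+O(\log t)$. So for small $z$, Proposition 4(iii) lets us integrate termwise and rescale $t$. The resulting kernel against $g_0(zt)\,dt$ is

$$\sum_l\frac{w_l\,p^{-l-1}}{(-tp^{-l-1};p)_\infty}=\frac1{(t+p)(p,-t;p)_\infty}\sum_l\frac{p^{l^2-l}(-p^2/t)^l}{(p,-p^2/t;p)_l}=\frac1{t\,\Theta_p(t)}.$$

The last step is Cauchy's identity $\sum_lp^{l^2-l}x^l/(p,x;p)_l=1/(x;p)_\infty$. ∎

**The earlier examples.** The formulas for $H_m$ in [KMM] give $\beta_0=0$ for $\mathbf 3_1^+$ and $\mathbf 5_2^+$. For $\mathbf 4_1$ and $\mathbf 3_1^-$ they give first-order recursions whose only corner is $\beta_0$, so $r=1$.

For the $k$-th twist knot of [F, §1.4] we have $\beta_0=1$. The series $F_k=\sum_mH_mz^m/(q)_m$ satisfies $(z;q)_\infty F_k=\sigma^2\mathcal B_2F_{k-1}$, with $F_0=1$. Suppose that $F_{k-1}$ has a polynomial annihilator with nonzero constant term. Then the right side has an annihilator $\sum c_{il}z^i\sigma^l$ with $c_{00}\neq0$ and $0\le2i\le l\le n$. So $F_k$ is annihilated by

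$$\sum c_{il}\,z^i(q^lz;q)_{n-l}\,\sigma^l.$$

This operator again has nonzero constant term, and its function $\nu$ is $\min(0,n\beta)$. Passing to $b_m$ substitutes $z\mapsto(1-\sigma^{-1})z$, which moves the corner to $1$. By Euclidean division, any annihilator $U$ satisfies $v(\sigma)U=VP$ with $v\ne0$. Since $\nu$ is concave and additive under products, $P$ has no other corner. Hence $r=1$.

## 5. Proof of Theorem 1(b)

At $X=q^n$, the function $g_0$ is a polynomial, and (8) gives $\bar g_r=J(z)$. The constant term at $z=1$ is a Cauchy integral of (13). So it is entire in $Y$, and it equals $J_{K,n}(q)$ at $X=q^n$.

For the structure statement we need a convergent case of the classical expansion of fibre integrals. Put

$$Z=\{x\in[0,1]^{r+1}:x_0\cdots x_r=0\},\qquad\Delta=\{\lambda\in\mathbb R_{\ge0}^{r+1}:\textstyle\sum\lambda_i=1\}.$$

**Lemma 5.** Let $F$ be holomorphic and bounded in a complex neighbourhood of $Z$. For small $\rho>0$,

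$$\int_\Delta F(\rho^{\lambda_0},\dots,\rho^{\lambda_r})\,d\lambda=\sum_{j=0}^r(\log\rho)^{-j}F_j(\rho),$$

with $F_j$ holomorphic in a disc about $0$ that depends only on the neighbourhood. Holomorphic dependence on parameters is preserved.

*Proof.* Put $V=-\log\rho$. After multiplication by $V^r$, the integral becomes that of $F(e^{-w_0},\dots,e^{-w_r})$ over $w_i\ge0$, $\sum w_i=V$.

Choose $a>0$ so that the neighbourhood contains the polydisc of radius $2e^{-a}$ about every point of $Z$. Let $V>(r+1)a$, and split the domain according to the nonempty set $I=\{i:w_i>a\}$. Fix the $w_i\in[0,a]$ with $i\notin I$, and put $w_i'=w_i-a$ for $i\in I$. Then $\sum_Iw_i'=V-c$, where $c=|I|a+\sum_{i\notin I}w_i\le(r+1)a$.

Taylor expansion gives $F=\sum_{n\in\mathbb N^I}c_ne^{-n\cdot w'}$ with $|c_n|\le C2^{-|n|}$. By Laplace inversion,

$$\int_{w'\ge0,\ \sum w_i'=V-c}e^{-n\cdot w'}=\sum_{m\in\{n_i\}}\operatorname*{Res}_{s=-m}\frac{e^{s(V-c)}}{\prod_{i\in I}(s+n_i)}.$$

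Each residue is $(\rho e^c)^m$ times a polynomial in $V-c$ of degree at most $r$. Integrating over $|s+m|=\frac12$ bounds the coefficients of that polynomial by $2^{r+1}$. So the sum over $n$ is a polynomial in $V$ of degree at most $r$, whose coefficients converge normally for $|\rho|\le e^{-(r+1)a}$. Integrating over the remaining $w_i$ proves the lemma. ∎

**Continuation in $h$.** Take $\phi=\pm\pi/N$ in (13). Then $\hat J^\pm=\int_{[0,1]^r}\Omega\,ds$, where

$$\Omega=\frac1{2\pi\mathrm i}\oint\frac{G_r}{\vartheta(z)\,W_r\prod_i\Theta_{p_i}(t_i)}\,\frac{dz}{z-1}$$

and the contour is a small circle about $1$.

Let $\operatorname{Re}h>0$, and read $q^s$ as $e^{-hs}$. Each $(t_i\cdots t_r)^N$ has the form $-q^s$ with $s$ real. Comparing absolute values shows that it is not in $q^{\mathbb Z}$. Likewise $t_i\notin-p_i^{\mathbb Z}$. So $W_r\prod_i\Theta_{p_i}(t_i)\ne0$ at $z=1$. Hence $\hat J^\pm$ is holomorphic for $\operatorname{Re}h>0$ and $Y\in\mathbb C$.

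**Small $q$.** For small real $q$ we may use the fixed circle $|z-1|=1/(2N)$. Put $\xi_i=N(\kappa_is_i+\dots+\kappa_rs_r)$ and $\xi_{r+1}=0$. The domain of integration becomes $0\le\xi_i-\xi_{i+1}\le N\kappa_i$.

The numbers $N\kappa_i$ are integers. So this domain is a finite union of simplices, obtained by fixing the integer parts of the $\xi_i$ and the order of their fractional parts. On each simplex, the fractional parts cut $[0,1]$ into intervals of lengths $\lambda_0,\dots,\lambda_r$. Put $x_i=\rho^{\lambda_i}$, so that $\rho=x_0\cdots x_r$. Every $\rho^{\xi_i}$ and every $\rho^{\xi_i-\xi_{i+1}}$ is an integer power of $\rho$ times $x_I=\prod_{l\in I}x_l$, for some subset $I$.

Now regard the $x_i$ as independent complex variables near $Z$. Up to monomials, the factors of $W_r$ and the functions $\Theta_{p_i}(t_i)$ have the respective forms

$$(-z^Nx_I^N,\,-z^{-N}x_{I^c}^N;q)_\infty^d,\qquad(p_i,\,-c\rho^nx_I,\,-c^{-1}\rho^{N\kappa_i-n-1}x_{I^c};p_i)_\infty.$$

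Here $c\in\{1,e^{\mathrm i\phi}\}$ and $0\le n<N\kappa_i$. These products, and $\vartheta(z)$, are holomorphic and nonzero near $Z$ when $z$ is on the circle.

Near $Z$ we have $2^{-r}|\rho|\le|x_i|\le2$. Put $Y=y/q$ with $|y|<2$. Proposition 4(iii) and (9) then give $|G_r|\le|\rho|^{-C}$. So $\rho^{n_0}\Omega$ is bounded near $Z$ for some integer $n_0$, and it extends holomorphically across the coordinate hyperplanes. Lemma 5 gives

$$\hat J^\pm=\sum_{j=0}^rh^{-j}A_j^\pm,\tag{14}$$

where $\rho^{n_0}A_j^\pm$ is a convergent power series in $\rho$ and $y=\rho^NY$. In particular, $A_j^\pm\in\mathbb C[Y]((\rho))$.

**Convergence on the whole disc.** For bounded $Y$, identity (14) extends to all $h$ with large real part. Write it at the points $h+2\pi\mathrm iNk$ for $0\le k\le r$. The value of $\rho$ is the same at all these points. Inverting the Vandermonde matrix expresses each $A_j^\pm$ as a function holomorphic for $\operatorname{Re}h>0$ and $Y\in\mathbb C$. By the identity theorem it has period $2\pi\mathrm iN$. So $A_j^\pm$ is holomorphic for $0<|\rho|<1$, and its Laurent series converges there. ∎

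## 6. Proof of Theorem 1(c)

The following lemma is a variant of the truncation estimates in [GL2].

**Lemma 6.** Let $\eta>0$. Let $F_m$ be entire functions with $|F_m(h)|\le e^{-2m}$ for $|h|\le2\eta/(m+1)$, and put $\Phi_k=\sum_m[h^k]F_m$. If $0<h\le\eta$ and $M=\lfloor\eta/h\rfloor$, then

$$\Big|\sum_{m<M}F_m(h)-\sum_{k<n}\Phi_kh^k\Big|\le9\,n!\,(h/\eta)^n.$$

*Proof.* Put $\xi_m=(m+1)h/\eta$. The $k$-th Taylor term of $F_m$ is at most $e^{-2m}(\xi_m/2)^k$ in absolute value. The difference consists of the terms with $m<M$ and $k\ge n$, where $\xi_m\le1$, and those with $m\ge M$ and $k<n$, where $\xi_m\ge1$. So it is at most $2\sum_me^{-2m}\xi_m^n$. Now use $(m+1)^n\le n!\,e^{m+1}$. ∎

Let $0<h\le1$, $X\in\mathcal K$ and $M=\lfloor1/h\rfloor$. Then $\tau=h$ and $\ell\le2$. Any factor $e^{C/h}$ can be absorbed into $C^M$.

In (13), choose $\phi$ so that $ze^{\mathrm i\phi}$ lies on the bisector of $S$. Then $|\phi|\le\pi/2$, and the product formula gives

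$$e^{-C/h}\le(p_i;p_i)_\infty\le|\Theta_{p_i}(t_i)|\le\Theta_{p_i}(|t_i|)\le e^{C/h}.$$

On the bisector $w^N<0$, so $E(w)\ge e^{-d/8}$ there.

Let $\Pi_j$ be the sum of the first $M$ terms of $f_j$, and put $\mathcal E_j=\bar g_j-\Pi_j$. We claim that

$$|\mathcal E_j(z)|\le(C|z|)^M\qquad\text{for }|z|\le1/C.\tag{15}$$

Here $z$ lies on the bisector if $j<r$, and in $\overline S$ if $j=r$. For $j=0$, this follows from the bound $C^{m+1}$ on the coefficients of $f_0$.

Assume (15) for some $j<r$, and write $\kappa,p,t$ for $\kappa_{j+1},p_{j+1},t_{j+1}$. The coefficients of $\Pi_j$ are also bounded by $C^{m+1}$, since $hm^2\le m$ for $m<M$. Combine this with (15) and Proposition 4(iii). For $w$ on the bisector and $v=\log|w|$, we get

$$|\mathcal E_j(w)|\le(C|w|)^M\quad(v\le0),\qquad|\mathcal E_j(w)|\le\exp\Big(\frac{v^2}{2\kappa h}+\frac{C(1+v)}h\Big)\quad(v>0).$$

By (8), $\mathcal E_{j+1}=\Sigma_{j+1}\mathcal E_j/\Theta_p(t)$. The terms with $v\le0$ contribute at most

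$$(C|z|)^M\,p^{-M(M-1)/2}\,\frac{\Theta_p(|t|)}{|\Theta_p(t)|}\le(C'|z|)^M.$$

By (12), for small $z$ the other terms contribute at most

$$\exp\Big(-\frac{u^2}{2\kappa h}+\frac Ch\Big)\le\exp\Big(Mu+\frac{\kappa hM^2}2+\frac Ch\Big)\le(C'|z|)^M.$$

This proves (15). Integrating it in (13) gives, for small $\varepsilon$,

$$\Big|\hat J^S-\sum_{m<M}a_mz^m\Big|\le e^{-1/h}\le n!\,h^n\qquad(|z|\le\varepsilon).$$

By (F3), $|a_m|\le C^m$ for complex $h$ with $|h|\le2/(m+1)$. After decreasing $\varepsilon$, Lemma 6 applies to $F_m=a_mz^m$ with $\eta=1$. ∎

## 7. Proof of Theorem 1(d)

We use the convention of [KMM], in which the positive trefoil has Jones polynomial $q+q^3-q^4$.

We recall the standard description of the braiding [KR]. For $0<q<1$, the $n$-dimensional representation $V_n$ is unitary for the compact form of $U_q(\mathfrak{sl}_2)$. The decomposition $V_n\otimes V_n=V_1\oplus V_3\oplus\dots\oplus V_{2n-1}$ is orthogonal. A positive crossing, corrected for framing, acts on $V_k$ by $\pm q^{(n^2-1)/2-(k^2-1)/8}$. So it has operator norm at most $1$. Each cup or cap has norm at most $\sqrt n\,q^{-n/2}$.

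Draw a positive diagram of $K$ with all crossings pointing upwards. These bounds give

$$|J_{K,n}(q)|\le(ne^{hn})^C\qquad\text{for all }h>0.\tag{16}$$

In particular, $\operatorname{ord}J_{K,n}\ge-Cn$. By (F2), $\operatorname{ord}b_m\ge m-C$, and $b_m=O(q^m)$ for fixed $q$. So $r=0$, the radius of convergence of $J$ exceeds $1$, and $\hat J^\pm=\sum_ma_m$.

Put $Y_k=q^k+q^{-k}$ and $S_n(Y)=\sum_{m<n}a_m$. The polynomial $S_n$ has degree less than $n$ and takes the value $J_{K,k}$ at $Y_k$ for $1\le k\le n$. Let $0<h\le\eta\le1$ and $M=\lfloor\eta/h\rfloor$. For $n>M$, Lagrange interpolation gives

$$S_n(Y)-S_M(Y)=\sum_{M<k\le n}\big(J_{K,k}-S_M(Y_k)\big)\prod_{j\le n,\ j\ne k}\frac{Y-Y_j}{Y_k-Y_j}.\tag{17}$$

At $Y=2$, the product has absolute value

$$q^{k(k-1)/2}(1+q^k)\frac{(q)_n^2}{(q)_{n-k}(q)_{n+k}}\le2q^{k(k-1)/2}.$$

Since $Y_j-2\ge(jh)^2$, passing from $2$ to $Y$ multiplies this by at most

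$$\prod_{j\ge1}\Big(1+\frac{|Y-2|}{j^2h^2}\Big)\le e^{\pi\sqrt{|Y-2|}/h}.$$

By (F3), $|H_m|\le C^m$ for $m\le1/h$. Also $\log\max(1,4C\sinh^2(w/2))\le C'w^2$ for all real $w$. So for $k>M$,

$$|S_M(Y_k)|\le M\max\big(1,C(Y_k-2)\big)^M\le Me^{C'\eta hk^2}.$$

The constant $C'$ does not depend on $\eta$, so we may take $\eta\le1/(4C')$. Suppose that $\pi\sqrt{|Y-2|}\le\eta^2/10$. Let $n\to\infty$ in (17), and use (16) and $k>\eta/h$. We obtain

$$|\hat J^\pm-S_M|\le Ch^{-1}e^{\eta^2/(10h)}\sum_{k>M}k^Ce^{-hk^2/4+Chk}\le Ch^{-C}e^{-\eta^2/(10h)}.$$

For fixed $\eta$, this is at most $C^{n+1}n!\,h^n$ for every $n\geq0$.

Finally, let $h$ be complex with $|h|\le2\eta/(m+1)$. Then $|Y-q^j-q^{-j}|\le C\eta^2$ for $j\le m$, and $|H_m|\le C^m$ by (F3), with $C$ independent of $\eta$. So $|a_m|\le e^{-2m}$ if $\eta$ was chosen small enough. Lemma 6 with $F_m=a_m$ completes the proof. ∎
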